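\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\de}{\partial}

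\begin{document}

\title[Blocks, holes, and strands algebras]{Blocks, holes, and the strands model for Ozsv\'ath--Szab\'o's algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manion, Marengon, and Willis constructed a quasi-isomorphism from Ozsv\'ath--Szab\'o's algebra $\B(n,k,\Sc)$ to a strands algebra $\A(n,k,\Sc)$. We give a short proof of their theorem from the definitions. Once the Alexander multi-degree is fixed, a strands diagram is described on each component of its support by one integer, and the homology follows from a rank count. A single product formula then verifies the relations of $\B(n,k,\Sc)$ and identifies the induced map on homology.
\end{abstract}
\maketitle

\section{Introduction}

Bordered Floer homology \cite{LOT,Zarev} computes Heegaard Floer invariants by cutting a $3$-manifold along surfaces. A surface is encoded by a chord diagram, and its invariant is a differential graded (dg) algebra spanned by pictures of strands. In their bordered approach to knot Floer homology, Ozsv\'ath and Szab\'o \cite{OSz} use dg algebras $\B(n,k,\Sc)$ of a different appearance, generated by motions of $k$ dots across $n$ lines. The subset $\Sc$ of the lines records orientations.

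Manion, Marengon, and Willis \cite{MMW2} connected the two constructions. They associated a strands algebra $\A(n,k,\Sc)$ to a chord diagram with $n$ circular backbones, and wrote down a map $\Phi$ on the generators of $\B(n,k,\Sc)$ (see Definition~\ref{def:Phi}). The purpose of this paper is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{MMW2}}]\label{thm:main}
For all $n\geq 0$, $0\leq k\leq n+1$, and $\Sc\subset\{1,\ldots,n\}$, the map
\[
\Phi\colon \B(n,k,\Sc)\to\A(n,k,\Sc)
\]
is a well-defined homomorphism of dg algebras and a quasi-isomorphism.
\end{theorem}

Both algebras split, as complexes, according to their left and right idempotents, and $\Phi$ respects the splitting. The version for truncated algebras is therefore immediate.

\begin{corollary}
If $\Ib$ is a sum of distinct basic idempotents of $\B(n,k,\Sc)$ and $\Jb=\Phi(\Ib)$, then $\Phi$ restricts to a quasi-isomorphism $\Ib\B(n,k,\Sc)\Ib\to\Jb\A(n,k,\Sc)\Jb$.
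\end{corollary}

The essential case is $\Sc=\varnothing$. We fix a \emph{type} $\sigma$, meaning two idempotents and an Alexander multi-degree, and cut along every line where the degree vanishes. The resulting pieces are called \emph{blocks}, and $\sigma$ is \emph{admissible} if no block has two unoccupied positions. We prove three statements.
\begin{enumerate}
\item In $\B(n,k,\varnothing)$, the paths of an admissible type all represent one element, and the paths of an inadmissible type vanish (Proposition~\ref{prop:B}).
\item In $\A(n,k,\varnothing)$, the summand of an admissible type $\sigma$ has one-dimensional homology, spanned by an explicit cycle $g_\sigma$, and the summand of an inadmissible type vanishes (Proposition~\ref{prop:A}).
\item We have $g_\sigma g_{\sigma'}=g_{\sigma\sigma'}$ for composable types (Lemma~\ref{lem:product}).
\end{enumerate}

\subsection*{Context and motivation}

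The proof in \cite[Sections 8 and 9]{MMW2} fixes a pair of idempotents and establishes a splitting theorem in terms of crossed lines, generating intervals, and edge intervals. The homology of the resulting four families of complexes is found by a simultaneous induction involving a spectral sequence. The relations for $\Phi$ are checked case by case from a multiplication table, and the homology is then compared with a basis for $\B(n,k,\varnothing)$ coming from \cite{MMW1} and \cite[Proposition 3.7]{OSz}. The other closely related computation is due to Lekili and Polishchuk \cite[Theorem 3.2.5 and Remark 3.2.7]{LP}. Using Auroux's strands model for Fukaya categories of symmetric products \cite{Auroux}, they determine the cohomology algebra in the case without the variables $C_i$, over any commutative ring, and compare it with Ozsv\'ath--Szab\'o's algebra. They also use a tensor decomposition determined by the two idempotents.

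Here the decomposition is determined by the degree instead. Inside a block every circle carries a moving strand, and this leaves only a one-parameter family of diagrams. The induction and the spectral sequence are replaced by the single formula \eqref{eq:differential}, and the case-by-case check of the relations is replaced by statement (3). No prior knowledge of a basis or of the homology of $\B(n,k,\Sc)$ is required. From the literature we take only the constructions of the two dg algebras and the formulas for $\Phi$, which are needed to state the theorem.

Several ingredients have earlier sources. Types index the pure elements of Ozsv\'ath--Szab\'o's algebra $\B_0(n,k)$, and admissibility is a reformulation of their nonvanishing criterion \cite[Proposition 3.7]{OSz}. For chord diagrams with linear backbones, the homology of the strands algebra is computed one type at a time by Lipshitz--Ozsv\'ath--Thurston \cite[Section 4]{LOTBimod}, and by Mathews \cite[Section 2]{Mathews} through local tensor factors. The cycles $g_\sigma$ are the homology representatives found in \cite[Section 8]{MMW2}. Our passage from $\Sc=\varnothing$ to general $\Sc$ is the filtration argument of \cite[Section 9]{MMW2}, applied to all the variables $C_i$ at once.

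\subsection*{Organization}

Section~\ref{sec:background} recalls the two algebras, and Section~\ref{sec:types} introduces types and blocks. Statements (1) and (2) are proved in Sections~\ref{sec:B} and \ref{sec:A}. Section~\ref{sec:Phi} contains statement (3) and the proof of Theorem~\ref{thm:main}.

\section{Background on the two algebras}\label{sec:background}

\begin{convention}
We work over $\F_2$ and write $[a,b]=\{a,a+1,\ldots,b\}$. Fix $n$, $k$, and $\Sc$ as in Theorem~\ref{thm:main}. Elements of $[0,n]$ are \emph{coordinates} and elements of $[1,n]$ are \emph{lines}; line $i$ lies between coordinates $i-1$ and $i$. An \emph{I-state} is a $k$-element subset $\x\subset[0,n]$. Its elements are its \emph{dots}, and the remaining coordinates are its \emph{holes}. Let
\[
\Lambda=\F_2[C_i \mid i\in\Sc]/(C_i^2 \mid i\in\Sc),
\]
with basis $C_T=\prod_{i\in T}C_i$ for $T\subset\Sc$. We omit $\Sc$ from the notation when it is empty.
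\end{convention}

\subsection{Ozsv\'ath--Szab\'o's algebras}

As in \cite[Section 2]{MMW2}, we define these algebras by the presentation found in \cite{MMW1}.

\begin{definition}
Let $\Gamma(n,k)$ be the quiver whose vertices are the I-states, with the following edges for each line $i$. An edge $R_i$ moves a dot at $i-1$ into a hole at $i$, an edge $L_i$ moves a dot at $i$ into a hole at $i-1$, and there is a loop $U_i$ at every vertex. Paths are read from left to right, and $\Ib_\x$ is the empty path at $\x$. The algebra $\B(n,k)$ is the path algebra of $\Gamma(n,k)$ modulo the following relations, imposed wherever the paths exist:
\begin{itemize}
\item[(B1)] each $U_i$ commutes with every edge;
\item[(B2)] $R_iL_i=U_i$ and $L_iR_i=U_i$;
\item[(B3)] $R_i$ and $L_i$ commute with $R_j$ and $L_j$ if $|i-j|>1$;
\item[(B4)] $R_iR_{i+1}=0$ and $L_{i+1}L_i=0$;
\item[(B5)] $U_i=0$ at an I-state with holes at both $i-1$ and $i$.
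\end{itemize}
The dg algebra $\B(n,k,\Sc)$ is $\Lambda\otimes\B(n,k)$, with differential
\[
\de(C_T\gamma)=\sum_{i\in T}C_{T\setminus\{i\}}U_i\gamma
\]
for paths $\gamma$. In particular, $\B(n,k)$ has zero differential.
\end{definition}

\subsection{The strands algebras}

We follow \cite[Section 4]{MMW2}. The chord diagram $\Zc(n)$ has a circle $S^1_i=\R/2\Z$ for each line $i$, with basepoints $z_i^-=0$ and $z_i^+=1$. It also has two intervals with one basepoint each, called $z_0^+$ and $z_{n+1}^-$. For each coordinate $j$, the basepoints $z_j^+$ and $z_{j+1}^-$ are \emph{matched}, and we say that they \emph{lie over} $j$.

A \emph{strand} travels from a basepoint to a basepoint in unit time, at a constant nonnegative speed. It is determined by its starting point and its speed, which is an integer. We call it \emph{constant} if the speed is zero and \emph{moving} otherwise; strands on the two intervals are constant. A \emph{$k$-strand} is a set of $k$ strands with distinct starting points and distinct endpoints. Thus it has at most two strands on each circle, and two such strands have speeds of the same parity.

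\begin{definition}
The \emph{pre-strands algebra} $\widetilde\A(n,k)$ has the $k$-strands as a basis. The product $ss'$ is zero unless the endpoints of $s$ are the starting points of $s'$. It is also zero if there is a \emph{bigon}: two strands of $s$ on one circle, with speeds $\alpha_1,\alpha_2$, whose continuations in $s'$ have speeds $\alpha_1',\alpha_2'$ satisfying
\[
(\alpha_1-\alpha_2)(\alpha_1'-\alpha_2')<0.
\]
Otherwise $ss'$ is obtained by concatenating the strands and adding their speeds.

If $s$ has two strands on $S^1_i$ with speeds $\alpha_1>\alpha_2$, let $\de_i^0s$ be the sum of the distinct $k$-strands obtained by giving these two strands the speeds $\alpha_1-1$ and $\alpha_2+1$, in either order. There is one term if $\alpha_1-\alpha_2=2$ and there are two if $\alpha_1-\alpha_2\geq4$. For all other $s$, let $\de_i^0s=0$. Let $\omega_i(s)$ be the sum, over the strands of $s$ on $S^1_i$ whose speed is maximal on that circle, of the $k$-strand obtained by adding $2$ to the speed of that strand. The differential on $\Lambda\otimes\widetilde\A(n,k)$ is
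\begin{equation}\label{eq:full differential}
\de(C_Ts)=C_T\sum_{i=1}^n\de_i^0s+\sum_{i\in T}C_{T\setminus\{i\}}\,\omega_i(s).
\end{equation}
\end{definition}

\begin{definition}
A $k$-strand goes \emph{from $\x$ to $\y$} if it has one starting point over each dot of $\x$ and one endpoint over each dot of $\y$. Two such $k$-strands are equivalent if they differ by transferring some constant strands to the matched basepoints. A \emph{diagram} from $\x$ to $\y$ is the sum of the $k$-strands in an equivalence class. The diagrams form a basis of a subspace $\A(n,k)\subset\widetilde\A(n,k)$. The \emph{strands algebra} is the dg algebra
\[
\A(n,k,\Sc)=\Lambda\otimes\A(n,k),
\]
with the product and differential above. Its basic idempotent $\Jb_\x$ is the diagram from $\x$ to $\x$ with no moving strands.
\end{definition}

Let $p_i$ and $q_i$ be the speeds of the strands starting at $z_i^-$ and $z_i^+$, taken to be zero if there is no such strand. In particular $q_0=p_{n+1}=0$. A diagram starting at $\x$ is determined by its moving strands, hence by its \emph{array}
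\[
\binom{p_1}{q_1}_1\cdots\binom{p_n}{q_n}_n,
\]
from which zero columns may be omitted. By definition, an array of nonnegative integers describes a diagram from $\x$ to $\y$ if and only if the following conditions hold.
\begin{itemize}
\item[(A1)] For each coordinate $j$, at least one of $q_j$ and $p_{j+1}$ is zero, and both are zero if $j$ is a hole of $\x$.
\item[(A2)] We get a bijection $\x\to\y$ by sending $j$ to $j+1$ if $p_{j+1}$ is odd, to $j-1$ if $q_j$ is odd, and to $j$ otherwise.
\end{itemize}
The differential in this notation is recorded in \cite[Section 5.2]{MMW2}; we include the argument.

\begin{lemma}\label{lem:differential}
Let $d$ be a diagram starting at $\x$. If $\{i-1,i\}\subset\x$, $q_{i-1}=p_{i+1}=0$, and $p_i\neq q_i$, then $\de_i^0d$ is the sum of the distinct diagrams obtained by replacing the entries of column $i$ with $\max(p_i,q_i)-1$ and $\min(p_i,q_i)+1$, in either order. Otherwise $\de_i^0d=0$.
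\end{lemma}

\begin{proof}
The three conditions say exactly that some term of $d$ has two strands of different speeds on $S^1_i$. When they hold, these terms are the ones in which any constant strand over $i-1$ or $i$ is placed on $S^1_i$, the other constant strands being placed arbitrarily. After applying $\de_i^0$, both strands on $S^1_i$ are moving. The sum over the placements of the other constant strands therefore gives the stated diagrams.
\end{proof}

\subsection{Gradings}\label{sec:gradings}

The unrefined Alexander grading takes values in the free abelian group on $\tau_1,\beta_1,\ldots,\tau_n,\beta_n$. In $\B(n,k,\Sc)$, the generators $R_i$, $L_i$, $U_i$, $C_i$ have degrees $\tau_i$, $\beta_i$, $\tau_i+\beta_i$, $\tau_i+\beta_i$. In $\A(n,k,\Sc)$, each $C_i$ has degree $\tau_i+\beta_i$, and the degree of a diagram is the sum of the half-circles traversed by its strands. Here $\tau_i$ runs from $z_i^-$ to $z_i^+$, and $\beta_i$ runs from $z_i^+$ to $z_i^-$.\footnote{The formulas in Definition 6.1 of the arXiv version of \cite{MMW2} give the two half-circles the opposite names. We name them so as to agree with the grading on $\B(n,k,\Sc)$.} The refined and single Alexander gradings are obtained from this one by group homomorphisms, which are the same for both algebras.

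The homological (Maslov) degrees of $R_i$, $L_i$, $U_i$, $C_i$ are $-1$, $-1$, $-2$, $-1$ if $i\in\Sc$, and those of $R_i$, $L_i$, $U_i$ are zero if $i\notin\Sc$. For a diagram $d$, the Maslov degree of $C_Td$ is
\[
-|T|-\sum_{i=1}^n\min(p_i,q_i)-\sum_{i\in\Sc}(p_i+q_i).
\]

\section{Types and blocks}\label{sec:types}

For I-states $\x$ and $\y$, let $v_i(\x,\y)=|\y\cap[i,n]|-|\x\cap[i,n]|$. This is the net number of dots that cross line $i$ on the way from $\x$ to $\y$.

\begin{definition}
A \emph{type} is a triple $\sigma=(\x,\y,m)$, where $m\in\Z^n$ and $m_i-|v_i(\x,\y)|$ is even and nonnegative for every line $i$. We set $m_0=m_{n+1}=0$.

Cutting $[0,n]$ along all lines $i$ with $m_i=0$ divides it into intervals, the \emph{blocks} of $\sigma$. A block may consist of a single coordinate. The \emph{lines of} an interval $[a,b]$ of coordinates are $a+1,\ldots,b$. The type $\sigma$ is \emph{admissible} if each block contains at most one hole of $\x$.
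\end{definition}

Since $v_i(\x,\z)=v_i(\x,\y)+v_i(\y,\z)$, the \emph{composite} $\sigma\sigma'=(\x,\z,m+m')$ of types $\sigma=(\x,\y,m)$ and $\sigma'=(\y,\z,m')$ is again a type. A path $\gamma$ from $\x$ to $\y$ in $\Gamma(n,k)$ has a type $\sigma(\gamma)$, in which each $R_i$ or $L_i$ contributes $1$ to $m_i$ and each $U_i$ contributes $2$. A diagram or $k$-strand from $\x$ to $\y$ has a type with $m_i=p_i+q_i$, because (A2) gives $v_i(\x,\y)=(p_i\bmod 2)-(q_i\bmod 2)$. In both cases $m$ is twice the refined Alexander multi-degree.

\begin{lemma}\label{lem:holes}
Let $(\x,\y,m)$ be a type, and let $G=[a,b]$ be an interval of coordinates with $m_a=m_{b+1}=0$. Then $\x$ and $\y$ have the same number of holes in $G$.
\begin{enumerate}
\item If they have none, then $m_i$ is even for every line $i$ of $G$.
\item If they have one each, at $h$ and $h'$ respectively, then the lines $i$ of $G$ with $m_i$ odd are those between $h$ and $h'$. Moreover, for the columns
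\begin{equation}\label{eq:one hole}
\binom{m_{a+1}}{0}_{a+1}\cdots\binom{m_h}{0}_{h}\binom{0}{m_{h+1}}_{h+1}\cdots\binom{0}{m_b}_{b},
\end{equation}
the rule in {\rm(A2)} gives a bijection $\x\cap G\to\y\cap G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v_i=v_i(\x,\y)$, so that $v_a=v_{b+1}=0$. For $i\in[a,b]$, the integer $v_i=v_i-v_{b+1}$ is the number of holes of $\x$ in $[i,b]$ minus the number of holes of $\y$ in $[i,b]$. Taking $i=a$ gives the first claim, and the parity claims follow from $m_i\equiv v_i \pmod 2$. For the columns \eqref{eq:one hole}, the rule in (A2) therefore shifts the dots from $h'$ (inclusive) to $h$ (exclusive) one step towards $h$, and fixes the other dots. It carries $G\setminus\{h\}$ to $G\setminus\{h'\}$.
\end{proof}

\section{Structure of Ozsv\'ath--Szab\'o's algebra}\label{sec:B}

We view the edges $R_i$ and $L_i$ as motions of holes: $R_i$ moves a hole from $i$ to $i-1$, and $L_i$ moves a hole from $i-1$ to $i$.

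\begin{proposition}\label{prop:B}
For each admissible type $\sigma$ there is a path of type $\sigma$, and all such paths represent the same element $f_\sigma$ of $\B(n,k)$. Every path of inadmissible type is zero in $\B(n,k)$. In particular, the elements $f_\sigma$ span $\B(n,k)$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Let $\sigma=(\x,\y,m)$ be admissible. Along a path of type $\sigma$, no hole leaves its block. Move all loops $U_i$ to the front using (B1). Lines of different blocks differ by at least $2$, so by (B3) we may sort the other edges by block. The edges in a block describe a walk of its only hole, if it has one. By (B2) and (B1), a step followed by its reverse can be traded for a loop $U_i$ at the front. After all such trades, each hole walks directly from its position $h$ in $\x$ to its position $h'$ in $\y$. These walks are determined by $\sigma$, and the exponent of each $U_i$ is then determined by $m_i$.

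\emph{Existence.} In each block with a hole, choose any coordinate $u$, and let the hole walk directly from $h$ to $u$ and then directly from $u$ to $h'$. It crosses a line $i$ of the block once if $i$ is between $h$ and $h'$, and zero or two times otherwise. By Lemma~\ref{lem:holes}, the positive integer $m_i$ is odd in the first case and even in the second; it is also even for the lines of a block without holes. Putting a suitable monomial in the $U_i$ in front of these walks therefore gives a path of type $\sigma$.

\emph{Vanishing.} Empty paths have admissible type. It thus suffices to show that $\gamma e=0$ whenever $\gamma$ is a path of admissible type, $e$ is an edge, and $\gamma e$ has inadmissible type. Let $i$ be the index of $e$. Appending $e$ must merge two blocks $[a,i-1]$ and $[i,b]$ of $\sigma(\gamma)$, each of which has one hole. Let $h_1$ and $h_2$ be the positions of these two holes at the end of $\gamma$. Apply the construction above to $\sigma(\gamma)$, with $u=i-1$ in the first block and $u=i$ in the second, and perform the walks from $i-1$ to $h_1$ and from $i$ to $h_2$ last. By uniqueness,
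\[
\gamma=\gamma'\cdot(R_{i-1}R_{i-2}\cdots R_{h_1+1})\cdot(L_{i+1}L_{i+2}\cdots L_{h_2})
\]
in $\B(n,k)$, where $\gamma'$ ends at an I-state with holes at $i-1$ and $i$. The first bracket is empty exactly when $h_1=i-1$, and the second exactly when $h_2=i$.
\begin{itemize}
\item If $e=U_i$, commute it to the end of $\gamma'$ and apply (B5).
\item If $e=R_i$, then $h_1<i-1$ and $h_2=i$. Commute $R_i$ to the left by (B3) until it meets $R_{i-1}$, and apply (B4).
\item If $e=L_i$, then $h_1=i-1$ and $h_2>i$. Commute $L_i$ to the left by (B3) until it meets $L_{i+1}$, and apply (B4). \qedhere
\end{itemize}
\end{proof}

\section{Homology of the strands algebra}\label{sec:A}

The differential on $\A(n,k)$ preserves types. Hence $\A(n,k)=\bigoplus_\sigma\A_\sigma$ as a complex, where $\A_\sigma$ is spanned by the diagrams of type $\sigma$.

\begin{definition}
A diagram or $k$-strand is \emph{simple} if it has at most one moving strand on each circle, that is, if $p_iq_i=0$ for all $i$. For any type $\sigma$, let $g_\sigma\in\A_\sigma$ be the sum of all simple diagrams of type $\sigma$. Equivalently, $g_\sigma$ is the sum of all simple $k$-strands of type $\sigma$.
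\end{definition}

\subsection{Diagrams on a block}

Fix a type $\sigma=(\x,\y,m)$. A column with $m_i=0$ is zero, so conditions (A1) and (A2) can be checked separately on each block. By Lemma~\ref{lem:differential}, the operator $\de_i^0$ vanishes on $\A_\sigma$ if $m_i=0$; otherwise it involves only the block having $i$ as a line. Thus
\begin{equation}\label{eq:tensor}
\A_\sigma=\bigotimes_G K_G \quad\text{as complexes, and}\quad g_\sigma=\bigotimes_G g_G.
\end{equation}
Here $G$ runs over the blocks, $K_G$ has as a basis the arrays on the lines of $G$ that have column sums $m_i$ and satisfy (A1) and (A2) on $G$, and $g_G$ is the sum of the simple basis arrays.

Fix a block $G=[a,b]$. For $j\in G$ put $t_j=m_{a+1}+\cdots+m_j$, and put $N=t_b$, so that
\[
0=t_a<t_{a+1}<\cdots<t_b=N.
\]
For $t\in[0,N]$, let $d_t$ be the array with column sums $m_i$ whose top row is filled from the left until its total is $t$. That is, for $t_{i-1}\leq t\leq t_i$,
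\[
d_t=\binom{m_{a+1}}{0}_{a+1}\cdots\binom{m_{i-1}}{0}_{i-1}\binom{t-t_{i-1}}{t_i-t}_{i}\binom{0}{m_{i+1}}_{i+1}\cdots\binom{0}{m_b}_{b}.
\]
If $a=b$, then $d_0$ is the empty array. The simple arrays among the $d_t$ are the $d_{t_j}$. For every $j\in G$, the entries of $d_t$ satisfy
\begin{equation}\label{eq:zero entries}
q_j=0\iff t\geq t_j,\qquad\qquad p_{j+1}=0\iff t\leq t_j,
\end{equation}
where $q_a=p_{b+1}=0$.

\begin{lemma}\label{lem:block}
If $\x$ has at least two holes in $G$, then $K_G=0$. If it has exactly one, at $h$, then the only basis element of $K_G$ is $d_{t_h}$, which is the array \eqref{eq:one hole}. If it has none, then the basis of $K_G$ is $d_0,\ldots,d_N$.
\end{lemma}

\begin{proof}
For a basis array and $a<i<b$, condition (A1) gives
\[
q_i>0\ \Longrightarrow\ p_{i+1}=0\ \Longrightarrow\ q_{i+1}=m_{i+1}>0.
\]
Hence the array is one of the $d_t$. By \eqref{eq:zero entries}, the array $d_t$ satisfies (A1) if and only if $t=t_h$ for every hole $h$ of $\x$ in $G$. With two holes this is impossible. With one hole it leaves only $d_{t_h}$, which satisfies (A2) by Lemma~\ref{lem:holes}(2). With no holes it allows every $t$. In that case the $m_i$ are even by Lemma~\ref{lem:holes}(1), so $d_t$ either fixes all the dots of $G$ or exchanges two adjacent ones, and (A2) holds.
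\end{proof}

\subsection{The homology of \texorpdfstring{$\A(n,k)$}{A(n,k)}}

\begin{proposition}\label{prop:A}
If $\sigma$ is inadmissible, then $\A_\sigma=0$. If $\sigma$ is admissible, then $g_\sigma$ is a cycle whose class is a basis of $H_*(\A_\sigma)$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:tensor} and Lemma~\ref{lem:block}. For the second, by the K\"unneth theorem, it suffices to show that each $g_G$ is a cycle whose class is a basis of $H_*(K_G)$. This is clear if $G$ has one hole, since $g_G$ is then a basis of $K_G$ itself.

Suppose that $G$ has no holes, so that $m_i$ is even for each line $i$ of $G$. For $1\leq r\leq m_i/2$, put
\[
D_{i,r}=\sum_{t\in\{t_{i-1}+r,\;t_i-r\}}d_t,
\]
a sum with only one term if $r=m_i/2$. By \eqref{eq:zero entries}, the condition $q_{i-1}=p_{i+1}=0$ of Lemma~\ref{lem:differential} holds for $d_t$ exactly when $t_{i-1}\leq t\leq t_i$. That lemma then shows that $\de_i^0$ sends both $d_{t_{i-1}+r}$ and $d_{t_i-r}$ to $D_{i,r+1}$ for $0\leq r<m_i/2$, and sends every other $d_t$ to zero. Therefore, for $c_0,\ldots,c_N\in\F_2$,
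\begin{equation}\label{eq:differential}
\de\Bigl(\sum_{t=0}^Nc_td_t\Bigr)=\sum_{i=a+1}^b\ \sum_{r=0}^{m_i/2-1}\bigl(c_{t_{i-1}+r}+c_{t_i-r}\bigr)D_{i,r+1}.
\end{equation}

The right side has $N/2$ terms. The vectors $D_{i,r+1}$ are linearly independent, being sums over disjoint nonempty sets of basis elements. The linear forms $c_{t_{i-1}+r}+c_{t_i-r}$ are linearly independent as well, because their larger indices $t_i-r$ are distinct. So $\de$ has rank $N/2$, and
\[
\dim H_*(K_G)=(N+1)-2\cdot\frac N2=1.
\]
Finally, $g_G=\sum_{j\in G}d_{t_j}$ is a cycle by \eqref{eq:differential}. It is not a boundary, since no $d_{t_j}$ occurs in any $D_{i,r}$.
\end{proof}

\begin{example}
Let $n=2$, $\x=\y=\{0,1,2\}$, and $m=(4,2)$. There is one block, and the arrays $d_0,\ldots,d_6$ are
\[
\tbinom04\tbinom02,\quad \tbinom13\tbinom02,\quad \tbinom22\tbinom02,\quad \tbinom31\tbinom02,\quad \tbinom40\tbinom02,\quad \tbinom40\tbinom11,\quad \tbinom40\tbinom20.
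\]
The nonzero differentials are $\de d_0=d_1+d_3$, $\de d_4=d_1+d_3+d_5$, $\de d_6=d_5$, and $\de d_1=\de d_3=d_2$. The homology is spanned by $g_\sigma=d_0+d_4+d_6$.
\end{example}

\section{The quasi-isomorphism \texorpdfstring{$\Phi$}{Phi}}\label{sec:Phi}

\subsection{A product formula}

\begin{lemma}\label{lem:product}
For any types $\sigma=(\x,\y,m)$ and $\sigma'=(\y,\z,m')$, we have $g_\sigma g_{\sigma'}=g_{\sigma\sigma'}$.
\end{lemma}

\begin{proof}
We compute in the pre-strands algebra. Let $s$ and $s'$ be simple $k$-strands of types $\sigma$ and $\sigma'$ with $ss'\neq0$. Then $ss'$ has type $\sigma\sigma'$, and it is simple. Indeed, if it had two moving strands on a circle, one would move only in $s$ and the other only in $s'$, and they would form a bigon.

It remains to show that each simple $k$-strand $\bar s$ of type $\sigma\sigma'$ arises from exactly one such pair $(s,s')$. There is only one candidate. The moving strand of $\bar s$ on $S^1_i$, if there is one, must be cut into pieces of speeds $m_i$ and $m_i'$, and each constant strand must be cut into two constant strands. We claim that there is one cut point over each dot of $\y$.

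Let $G=[a,b]$ be a block of $\sigma\sigma'$. Then $m_a=m_{b+1}=0$, so Lemma~\ref{lem:holes} applies to $\sigma$ and $G$. By Lemma~\ref{lem:block}, applied to the type $\sigma\sigma'$ of $\bar s$, there are two cases.
\begin{itemize}
\item The I-state $\x$ has no hole in $G$. Then $\x\cap G=\y\cap G$, and $m_i$ is even for all lines of $G$. Each strand starting over $G$ is therefore cut at the basepoint where it started.
\item The I-state $\x$ has one hole $h$ in $G$, and for each line $i$ of $G$ the moving strand of $\bar s$ on $S^1_i$ starts at $z_i^-$ if $i\leq h$ and at $z_i^+$ if $i>h$. Then the first pieces have the array \eqref{eq:one hole}, so by Lemma~\ref{lem:holes}(2) one of them ends over each dot of $\y\cap G$.
\end{itemize}
This proves the claim. Hence the pieces form simple $k$-strands $s$ and $s'$ of types $\sigma$ and $\sigma'$. They make no bigon, since of any two strands on a circle, one is constant in both $s$ and $s'$. Thus $ss'=\bar s$.
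\end{proof}

\subsection{Defining \texorpdfstring{$\Phi$}{Phi}}

\begin{definition}[{\cite[Section 9.1]{MMW2}}]\label{def:Phi}
Set $\Phi(\Ib_\x)=\Jb_\x$. Send the edges starting at $\x$ to the following elements of $\Jb_\x\A(n,k)$:
\[
\Phi(R_i)=\binom10_i,\qquad \Phi(L_i)=\binom01_i,\qquad \Phi(U_i)=\binom20_i+\binom02_i.
\]
In $\Phi(U_i)$, the first term is omitted if $i-1\notin\x$ and the second is omitted if $i\notin\x$. Extend $\Phi$ multiplicatively to paths $\gamma$, and set $\Phi(C_T\gamma)=C_T\Phi(\gamma)$.
\end{definition}

Each of these formulas lists all the simple diagrams with the type of the given edge or empty path. Lemma~\ref{lem:product} therefore gives
\begin{equation}\label{eq:Phi}
\Phi(\gamma)=g_{\sigma(\gamma)}\qquad\text{for every path $\gamma$ in $\Gamma(n,k)$.}
\end{equation}

\begin{lemma}\label{lem:dg map}
The map $\Phi$ defines a homomorphism of dg algebras $\B(n,k,\Sc)\to\A(n,k,\Sc)$.
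\end{lemma}

\begin{proof}
Each of the relations (B1)--(B3) equates two paths of the same type. Each path in (B4) and (B5) starts with two holes in one block, so its type $\sigma$ is inadmissible and $g_\sigma=0$. By \eqref{eq:Phi}, $\Phi$ is a well-defined algebra homomorphism. It preserves the gradings of Section~\ref{sec:gradings}, as one sees on the generators.

Let $\gamma$ be a path. Adding $2$ to a speed gives a bijection from pairs consisting of a simple $k$-strand of type $\sigma(\gamma)$ and one of its fastest strands on $S^1_i$ to simple $k$-strands of type $\sigma(U_i\gamma)$. The inverse subtracts $2$ from the speed of the unique moving strand on $S^1_i$. Thus $\omega_i(\Phi(\gamma))=\Phi(U_i\gamma)$. Since $\Phi(\gamma)$ is a cycle by Proposition~\ref{prop:A}, equation \eqref{eq:full differential} gives
\[
\de\Phi(C_T\gamma)=\sum_{i\in T}C_{T\setminus\{i\}}\Phi(U_i\gamma)=\Phi(\de(C_T\gamma)).\qedhere
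\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dg map}, it remains to consider the induced map on homology. First let $\Sc=\varnothing$. By Proposition~\ref{prop:B}, the elements $f_\sigma$, for $\sigma$ admissible, span $\B(n,k)=H_*(\B(n,k))$. By \eqref{eq:Phi} and Proposition~\ref{prop:A}, their images $[g_\sigma]$ form a basis of $H_*(\A(n,k))$. A linear map that sends a spanning family to a basis, indexed by the same set, is an isomorphism.

For general $\Sc$, filter both complexes by the number $|T|$ of variables $C_i$. These are finite filtrations by subcomplexes, and $\Phi$ preserves them. The associated graded map is
\[
\id\otimes\Phi\colon\Lambda\otimes\B(n,k)\to\Lambda\otimes\A(n,k),
\]
where $\Lambda$ has zero differential. This is a quasi-isomorphism by the first case. Applying the five lemma at each step of the filtration shows that $\Phi\colon\B(n,k,\Sc)\to\A(n,k,\Sc)$ is a quasi-isomorphism.
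\end{proof}

\begin{remark}
The proof also shows that the elements $C_Tf_\sigma$ form a basis of $\B(n,k,\Sc)$, and that $\Phi$ identifies this algebra with the dg subalgebra of $\A(n,k,\Sc)$ spanned by the elements $C_Tg_\sigma$.
\end{remark}

\begin{thebibliography}{MMW21}

\bibitem[Aur10]{Auroux}
D.~Auroux, \emph{Fukaya categories of symmetric products and bordered Heegaard-Floer homology}, J. G\"okova Geom. Topol. \textbf{4} (2010), 1--54.

\bibitem[LP20]{LP}
Y.~Lekili and A.~Polishchuk, \emph{Homological mirror symmetry for higher-dimensional pairs of pants}, Compos. Math. \textbf{156} (2020), 1310--1347; arXiv:1811.04264.

\bibitem[LOT15]{LOTBimod}
R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015), 525--724.

\bibitem[LOT18]{LOT}
R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.

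\bibitem[MMW20]{MMW2}
A.~Manion, M.~Marengon, and M.~Willis, \emph{Strands algebras and Ozsv\'ath and Szab\'o's Kauffman-states functor}, Algebr. Geom. Topol. \textbf{20} (2020), 3607--3706; arXiv:1903.05655.

\bibitem[MMW21]{MMW1}
A.~Manion, M.~Marengon, and M.~Willis, \emph{Generators, relations, and homology for Ozsv\'ath--Szab\'o's Kauffman-states algebras}, Nagoya Math. J. \textbf{244} (2021), 60--118; arXiv:1903.05654.

\bibitem[Mat18]{Mathews}
D.~V.~Mathews, \emph{A-infinity algebras, strand algebras, and contact categories}, arXiv:1803.06455.

\bibitem[OSz18]{OSz}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Kauffman states, bordered algebras, and a bigraded knot invariant}, Adv. Math. \textbf{328} (2018), 1088--1198.

\bibitem[Zar09]{Zarev}
R.~Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\end{thebibliography}

\end{document}
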